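\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pb}{\overline{\Phi}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The DKW inequality for randomised functions]{The Dvoretzky--Kiefer--Wolfowitz inequality for randomised functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
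\subjclass[2020]{Primary 60E15; Secondary 60F10, 60G42, 62G30}
\keywords{Concentration inequalities, bounded differences, empirical distribution functions, total variation, stability}

\begin{abstract}
Let $F_Z$ be a distribution function on $\R$ that depends in an arbitrary way on independent random variables $Z_1,\dots,Z_n$. Suppose that changing $Z_i$ moves the distribution by at most $v_i$ in total variation. We prove that
\[
\Pp\Big\{\sup_{t\in\R}|F_Z(t)-\E F_Z(t)|\ge\varepsilon\sqrt{v_1^2+\dots+v_n^2}\Big\}\le C\e^{-2\varepsilon^2}
\]
for a universal constant $C$. Thus McDiarmid's inequality holds uniformly in $t$, with its exponent intact. On $\R^d$ the bound is $C^d\varepsilon^{2(d-1)}\e^{-2\varepsilon^2}$ for $\varepsilon\ge1$, and the power is optimal. When the differences are measured in the supremum norm, we determine the worst-case tail of a randomised monotone function up to universal factors. It is $\min\{1,(1+\omega\varepsilon)\e^{-2\varepsilon^2}\}$, where $\omega$ measures the excess variation of the differences. The proofs rest on a stability theorem for McDiarmid's inequality.
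\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hoeffding's bound $2\e^{-2\varepsilon^2}$ for a binomial proportion has two classical extensions. The first makes it uniform. By Dvoretzky, Kiefer and Wolfowitz~\cite{DKW}, the empirical distribution function $F_n$ of an independent and identically distributed sample satisfies
\begin{equation}\label{eq:dkw}
\Pp\Big\{\sqrt n\,\sup_{t\in\R}|F_n(t)-\E F_n(t)|\ge\varepsilon\Big\}\le C\e^{-2\varepsilon^2},\qquad\varepsilon>0\,,
\end{equation}
and Massart~\cite{Massart} shows that $C=2$ will do; see also Reeve~\cite{Reeve}. The second makes it nonlinear. By McDiarmid~\cite{McD}, if $Z=(Z_1,\dots,Z_n)$ has independent components and changing the $i$-th moves $g(Z)$ by at most $c_i$, then
\begin{equation}\label{eq:mcd}
\Pp\Big\{|g(Z)-\E g(Z)|\ge\varepsilon\sqrt{c_1^2+\dots+c_n^2}\Big\}\le2\e^{-2\varepsilon^2},\qquad\varepsilon>0\,.
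\end{equation}
This paper determines when the two extensions can be made at once.

We work in the setting of Anton and Tourky~\cite{AT}. Let $\mathcal Z=\prod_{i=1}^n\mathcal Z_i$ be a product of measurable spaces, and let $f\colon\mathcal Z\times\R\to[0,1]$ be measurable in $z$ and non-decreasing in $t$. For $Z$ with independent components, $f_Z:=f(Z,\cdot)$ is a \emph{randomised monotone function}, and $\cM$ is the class of all of these. Write $z\sim_iz'$ if $z$ and $z'$ agree outside coordinate $i$, and put
\[
c_i(f):=\sup_{z\sim_iz'}\|f_z-f_{z'}\|_\infty,\qquad \eta_f:=\Big(\sum_{i=1}^nc_i(f)^2\Big)^{-1}.
\]
The obvious common extension of \eqref{eq:dkw} and \eqref{eq:mcd} would replace $n$ by the \emph{effective sample size} $\eta_f$. Anton and Tourky prove that this fails: over $\cM$, the normalisation $\sqrt{\eta_f}$ has to be divided by $\sqrt{\log_4\eta_f}+O(1)$. Their theorem does not say which members of $\cM$ incur the logarithm. The answer lies in the variation of the differences.

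For $h\colon\R\to\R$, let
\[
\|h\|_{\mathsf v}:=\frac12\sup_{t_1<\dots<t_m}\Big(|h(t_1)|+\sum_{j=2}^m|h(t_j)-h(t_{j-1})|+|h(t_m)|\Big).
\]
Then $\|h\|_{\mathsf v}\ge\|h\|_\infty$, with equality when $h$ is unimodal and non-negative. If $h$ is the difference of the distribution functions of two laws $P$ and $Q$, then $\|h\|_{\mathsf v}$ is the total variation distance $\sup_B|P(B)-Q(B)|$. Define
\[
v_i(f):=\sup_{z\sim_iz'}\|f_z-f_{z'}\|_{\mathsf v},\qquad
\omega_f:=\eta_f\sum_{i=1}^nc_i(f)\big(v_i(f)-c_i(f)\big).
\]
We call $\omega_f\ge0$ the \emph{excess variation}. It vanishes for $F_n$, where $c_i=v_i=1/n$. Let $\cT(\varepsilon,\omega)$ be the supremum of
\[
\Pp\Big\{\sqrt{\eta_f}\,\sup_{t\in\R}|f_Z(t)-\E f_Z(t)|\ge\varepsilon\Big\}
\]
over all $f_Z\in\cM$ with $\eta_f<\infty$ and $\omega_f\le\omega$.

\begin{theorem}[Main theorem]\label{thm:main}
There is a universal constant $C$ with the following properties.
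\begin{enumerate}
\item[(i)] For every $f_Z\in\cM$ with $\eta_f<\infty$ and every $\varepsilon>0$,
\[
\Pp\Big\{\sup_{t\in\R}|f_Z(t)-\E f_Z(t)|\ge\varepsilon\Big(\sum_{i=1}^nv_i(f)^2\Big)^{1/2}\Big\}\le C\e^{-2\varepsilon^2}.
\]
\item[(ii)] For every $\varepsilon>0$ and $\omega\ge0$,
\[
\frac1C\le\frac{\cT(\varepsilon,\omega)}{\min\{1,(1+\omega\varepsilon)\e^{-2\varepsilon^2}\}}\le C\,.
\]
\end{enumerate}
\end{theorem}

Apart from the value of the constant, part (i) contains both \eqref{eq:dkw} and \eqref{eq:mcd}. It assumes no additive structure. Part (ii) shows that, under the normalisation $\sqrt{\eta_f}$, a bound of the form \eqref{eq:dkw} holds on the class $\{\omega_f\le\omega\}$ exactly when $\omega=0$. It also shows that the adjustment of~\cite{AT} is at most $\sqrt{\log_2(1+\omega_f)}+O(1)$, whatever the effective sample size (Corollary~\ref{cor:adjust}). In the upper bounds, monotonicity serves only to make the supremum countable.

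Massart's constant is not available in this generality: necessarily $C\ge\e$ (Remark~\ref{rem:e}). We do not find the best constant, and the one given by the proof is large. For numerical use we prove a second bound with small explicit constants (Proposition~\ref{prop:explicit}). Whether $\e^{2\varepsilon^2}\cT(\varepsilon,0)\to2$ as $\varepsilon\to\infty$ is left open.

The same argument works in every dimension.

\begin{theorem}\label{thm:multi}
Let $P_z$, $z\in\mathcal Z$, be laws on $\R^d$ whose distribution functions $F_z(t)$ are measurable in $z$. Let $v_1,\dots,v_n>0$, and suppose that $\sup_B|P_z(B)-P_{z'}(B)|\le v_i$ whenever $z\sim_iz'$. Then, for a universal constant $C$ and every $\varepsilon\ge1$,
\[
\Pp\Big\{\sup_{t\in\R^d}|F_Z(t)-\E F_Z(t)|\ge\varepsilon\Big(\sum_{i=1}^nv_i^2\Big)^{1/2}\Big\}\le C^d\varepsilon^{2(d-1)}\e^{-2\varepsilon^2}.
\]
\end{theorem}

The power $2(d-1)$ cannot be lowered. By Adler and Brown~\cite{AB}, it already occurs for the Gaussian limit of the uniform empirical process.

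Earlier uniform bounds with the exponent $2$ concern sums. For identically distributed samples in $\R^d$, Kiefer~\cite{Kiefer} obtains every exponent below $2$. Talagrand~\cite{Tal} obtains the exponent $2$, with precise polynomial factors, over Vapnik--Chervonenkis (VC) classes. Bretagnolle~\cite{Bret} extends \eqref{eq:dkw} to unequal distributions at the price of a factor $\e$. Marcus and Zinn~\cite{MZ} treat weighted sums, with a smaller exponent, and Kleinberg, Paes Leme, Schneider and Teng~\cite[Appendix~B]{KLST} treat averages of independent monotone functions.

Beyond sums, Bobkov and G\"otze~\cite{BG} study empirical distribution functions under Poincar\'e and logarithmic Sobolev inequalities, and Maurer and Pontil~\cite{MP} obtain uniform bounds from conditions on second differences. Closest to our hypothesis is the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg~\cite{IVV}. It implies that the normalised supremum in part (i) has bounded expectation. With \eqref{eq:mcd} this gives the tail $\e^{-2(\varepsilon-C)^2}$, which is too large by a factor exponential in $\varepsilon$. Removing that factor is the main work of the paper.

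We follow Talagrand's plan~\cite{Tal} of cutting the index set into small blocks and counting those that matter. The line is cut into about $\varepsilon^2$ blocks, each contributing at most a multiple of $\varepsilon^{-1}\e^{-2\varepsilon^2}$. We need to show that only about $\varepsilon$ of them come near this value. For a binomial count one reads this off from the variance. For a nonlinear function we prove a stability theorem instead (Theorem~\ref{thm:stability}): if its tail at level $\varepsilon$ is nearly extremal, then its differences are fair coin tosses of full size, up to an average error of order $1/\varepsilon$. An elementary lemma then shows that there is little room between two nested sets with this property.

Section~\ref{sec:prelim} sets up a finite model and a local maximal inequality. Section~\ref{sec:lower} gives the lower bound, Section~\ref{sec:stability} the stability theorem, and Section~\ref{sec:upper} the upper bound. Theorems~\ref{thm:main} and~\ref{thm:multi} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:applications} contains applications. Three elementary lemmas and the explicit bound are proved in the Appendix. Throughout, $C$ denotes a universal constant that may change from line to line.

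\section{Preliminaries}\label{sec:prelim}

\subsection{The finite model}

Let $G=\{1,\dots,m\}^d$. For $t\in\{0,\dots,m\}^d$, let $O_t:=\{s\in G:s\le t\}$, with the coordinatewise order. These sets have VC dimension at most $d$.

\begin{definition}\label{def:model}
A \emph{finite model} consists of independent $Z_1,\dots,Z_n$, fully supported on finite sets $\mathcal Z_i$, numbers $0<c_i\le v_i$ with $\sum_ic_i^2=1$, and signed measures $\mu_z$ on $G$ with $\E\mu_Z=0$. We require, whenever $z\sim_iz'$,
\begin{align*}
|\mu_z(O_t)-\mu_{z'}(O_t)|&\le c_i\qquad\text{for all }t\,,\\
|\mu_z(B)-\mu_{z'}(B)|&\le v_i\qquad\text{for all }B\subseteq G\,.
\end{align*}
We write $X_t:=\mu_Z(O_t)$ and $\omega:=\sum_ic_i(v_i-c_i)$.
\end{definition}

Let $\Lip$ be the set of $g\colon\mathcal Z\to\R$ with $|g(z)-g(z')|\le c_i$ whenever $z\sim_iz'$. We identify $g$ with $g(Z)$. The set $\Lip$ contains each $X_t$, and is closed under maxima, minima and integration over coordinates. Write $\E_i$ for integration over $Z_i$ alone, and put $\sigma_I^2:=\sum_{i\in I}c_i^2$.

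Let $Z^\ast$ be an independent copy of $Z$, and put $\nabla_ig:=g(Z)-g(Z_i^\ast,Z_{-i})$. The size of a subset of $G$ will be measured by the random positive measure
\begin{equation}\label{eq:nu}
\nu:=\sum_{i=1}^nc_i\,|\nabla_i\mu|\,,\qquad\text{for which}\quad\nu(G)\le2\sum_{i=1}^nc_iv_i=2(1+\omega)\,.
\end{equation}

\subsection{Three known inequalities}

Let $\Pb$ be the standard normal tail. Pinelis~\cite[Section~4]{Pin} proves that a centred $g\in\Lip$ depending only on the coordinates in a non-empty set $J$ satisfies
\begin{equation}\label{eq:pinelis}
\Pp\{g\ge x\}\le5.7\,\Pb(2x/\sigma_J),\qquad x\in\R\,.
\end{equation}

Burkholder~\cite[Theorem~3.1]{Burk} proves that martingale differences $\xi_1,\dots,\xi_k$ satisfy $s\,\Pp\{(\sum\xi_i^2)^{1/2}>s\}\le3\,\E|\sum\xi_i|$ for all $s>0$. Integrating this tail gives
\begin{equation}\label{eq:burk}
\E\Big(\sum_i\xi_i^2\Big)^{1/4}\le C\Big(\E\Big|\sum_i\xi_i\Big|\Big)^{1/2}.
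\end{equation}

Finally, let $\Psi$ map $\{-1,1\}^n$ into a normed space. Let $R$ be uniform on the cube, and let $R^i$ be $R$ with its $i$-th sign reversed. It follows from \cite[Theorem~1.2]{IVV} that
\begin{equation}\label{eq:ivv}
\E\|\Psi(R)-\E\Psi(R)\|\le\frac\pi4\,\E\Big\|\sum_i\delta_i\big(\Psi(R)-\Psi(R^i)\big)\Big\|\,.
\end{equation}
Here $\delta$ is independent of $R$, and its law is a fixed mixture of laws with independent centred coordinates of variance one.

\subsection{A local maximal inequality}

\begin{lemma}\label{lem:local}
Let $\mathcal C$ be a family of subsets of $H\subseteq G$, of VC dimension at most $d$. Suppose that $|\nabla_i\mu(B)|\le2c_i$ for all $i$ and all $B\in\mathcal C$. Then
\[
\E\max_{B\in\mathcal C}|\mu_Z(B)|\le C\sqrt d\;\E\sqrt{\nu(H)}\,.
\]
\end{lemma}

\begin{proof}
Write $\|\mu\|:=\max_{B\in\mathcal C}|\mu(B)|$. For $r\in\{-1,1\}^n$, let $Z^r$ have $i$-th coordinate $Z_i$ if $r_i=1$ and $Z_i^\ast$ otherwise. Then $(Z^R,Z^{-R})$ has the law of $(Z,Z^\ast)$. Given $(Z,Z^\ast)$, apply \eqref{eq:ivv} to $\Psi(r)=\mu_{Z^r}$. With Jensen's inequality and the triangle inequality, this gives
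\[
\E\|\mu_Z\|\le\E\|\Psi(R)-\Psi(-R)\|\le\frac\pi2\,\E\Big\|\sum_i\delta_i\nabla_i\mu\Big\|\le\pi\,\E\Big\|\sum_iR_i\delta_i\nabla_i\mu\Big\|\,.
\]
The last step is symmetrisation, with signs independent of $(Z,Z^\ast,\delta)$.

Condition on $(Z,Z^\ast,\delta)$ and put $\tau:=4\sum_i\delta_i^2c_i|\nabla_i\mu|$. For $B,B'\in\mathcal C\cup\{\emptyset\}$,
\[
\sum_i\delta_i^2\big(\nabla_i\mu(B)-\nabla_i\mu(B')\big)^2\le\tau(B\triangle B')\,.
\]
The symmetrised process is therefore sub-Gaussian for the pseudometric $\sqrt{\tau(B\triangle B')}$. For $0<u\le1$, the family is covered by $(C/u)^{Cd}$ balls of radius $u\sqrt{\tau(H)}$. Dudley's entropy integral bounds the conditional expected norm by $C\sqrt{d\,\tau(H)}$; see \cite[Theorem~2.6.4 and Corollary~2.2.8]{vdVW}. The mean of $\tau(H)$ over $\delta$ is $4\nu(H)$, and Jensen's inequality finishes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

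\begin{theorem}\label{thm:lower}
For all $\varepsilon>0$ and $\omega\ge0$,
\[
\cT(\varepsilon,\omega)\ge C^{-1}\min\{1,(1+\omega\varepsilon)\e^{-2\varepsilon^2}\}\,.
\]
\end{theorem}

\begin{proof}
The empirical distribution function has no excess variation, so Smirnov's one-sided limit law gives $\cT(\varepsilon,\omega)\ge\e^{-2\varepsilon^2}$. This settles $\varepsilon\le1$. It remains to show that $\cT(\varepsilon,\omega)\ge C^{-1}\min\{1,\omega\varepsilon\e^{-2\varepsilon^2}\}$ for $\varepsilon\ge1$.

\medskip\noindent\emph{A moving sum.}
Put $r:=\lceil\varepsilon^2\rceil$ and $N:=1+\lfloor\omega r\rfloor$. Take independent signs $R_{l,q}$ for $1\le l<N+r$ and $1\le q\le k$, and define
\[
S_j:=\frac1{2\sqrt{rk}}\sum_{l=j}^{j+r-1}\sum_{q=1}^kR_{l,q}\,,\qquad1\le j\le N\,.
\]
Group the signs into $n=rk$ independent coordinates, according to $q$ and the residue of $l$ modulo $r$. Each $S_j$ contains exactly one sign from each coordinate. Regard $S$ as the step function equal to $S_j$ on $[j,j+1)$ and to zero outside $[1,N+1)$. Then $c_i(S)=n^{-1/2}$ and $\eta_S=1$.

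In passing from $j$ to $j+1$, only $k$ coordinates change the sign that they contribute. Each such change adds at most $c_i(S)$ to $v_i(S)$. Hence $\omega_S\le k(N-1)/n\le\omega$.

Let $b:=\sqrt n/2$, so that $|S_j|\le b$. Put $f_Z(t):=(S_j+(2j-1)b)/(2bN)$ on $[j,j+1)$, with the value $0$ to the left of $1$ and the value $1$ from $N+1$ on. This is the drift device of~\cite{AT}. It gives $f_Z\in\cM$ with $\omega_f=\omega_S$, and the normalised centred supremum of $f_Z$ is $\max_j|S_j|$.

\medskip\noindent\emph{The second moment.}
As $k\to\infty$, the vector $(2S_j)$ converges in law to a vector $(\Gamma_j)$ of jointly Gaussian standard normal variables, with correlation $\rho_l=(1-l/r)^+$ at lag $l$. Let $Q:=\#\{j:\Gamma_j>2\varepsilon\}$ and $p:=\Pb(2\varepsilon)$. Because $\e^{x^2/2}\Pb(x)$ is decreasing and $r\le2\varepsilon^2$, for $l<r$ we have
\[
\Pp\{\Gamma_j>2\varepsilon,\ \Gamma_{j+l}>2\varepsilon\}\le\Pb\Big(2\varepsilon\sqrt{\tfrac2{1+\rho_l}}\Big)\le p\,\e^{-\varepsilon^2l/r}\le p\,\e^{-l/2}.
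\]
For $l\ge r$ the two variables are independent. Thus $\E Q^2\le5Np+(Np)^2$, and
\[
\cT(\varepsilon,\omega)\ge\Pp\{Q>0\}\ge\frac{Np}{5+Np}\,.
\]
Finally, $N\ge\omega\varepsilon^2$ and $p\ge\e^{-2\varepsilon^2}/(7\varepsilon)$.
\end{proof}

\begin{remark}\label{rem:e}
Let $Z_1,Z_2$ be uniform on $\{1,\dots,m\}$, and let $f_Z$ be the distribution function of $m^{-1}(\sum_{j=1}^m\delta_j+\delta_{Z_1}-\delta_{Z_2})$, where $\delta_j$ is the unit mass at $j$. Then $c_i=v_i=1/m$, and the centred supremum equals $1/m$ with probability $1-1/m$. Taking $\varepsilon=1/\sqrt2$ shows that $C\ge\e$ in Theorem~\ref{thm:main}. This is the smallest case of the two-sample statistic, for which Wei and Dudley~\cite{WD} observe that Massart's constant fails.
\end{remark}

\section{Stability of McDiarmid's inequality}\label{sec:stability}

By \eqref{eq:pinelis}, the tail of a centred member of $\Lip$ at level $\lambda$ is at most a multiple of $\lambda^{-1}\e^{-2\lambda^2}$. We describe the functions that come close to this bound.

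\begin{definition}\label{def:extremal}
Let $\lambda,L\ge1$. A centred $h\in\Lip$ is \emph{$(\lambda,L)$-extremal} if there is a centred $g\in\Lip$ with
\[
\E|g-h|\le L/\lambda\qquad\text{and}\qquad\Pp\{g\ge\lambda\}\ge\lambda^{-1}\e^{-2\lambda^2-L}.
\]
The \emph{imbalance} of $h$ in coordinate $i$ is the function of $Z_{-i}$ given by
\[
b_i(h):=\E_i\Big|\frac{|h-\E_ih|}{c_i}-\frac12\Big|\,.
\]
\end{definition}

The imbalance vanishes exactly when $h$, as a function of $Z_i$, takes two equally likely values at distance $c_i$.

\begin{theorem}\label{thm:stability}
Let $h$ be $(\lambda,L)$-extremal, and let $I$ be a set of coordinates with $\sigma_I^2\le3/4$. Let $\cG_i$ be generated by the $Z_j$ with $j\in I$ and $j\le i$. Then
\[
\E\Big(\sum_{i\in I}c_i^2\,\E[b_i(h)\mid\cG_{i-1}]\Big)^{1/2}\le C\sqrt{L/\lambda}\,.
\]
\end{theorem}

The dependence on $\lambda$ is the right one. For large $n$, a normalised binomial count with success probability $1/2+1/\lambda$ is $(\lambda,C)$-extremal, and its imbalances equal $1/\lambda$.

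Throughout the section we relabel the coordinates so that $I=\{1,\dots,k\}$.

\subsection{A martingale minorant}

We use Marton's sequential coupling~\cite{Marton}, and retain the amount lost in Pinsker's inequality at each step. A Gaussian argument in a similar spirit, based on the F\"ollmer process, is given by Mikulincer~\cite{Mik}. The following lemma, proved in Appendix~\ref{app:stability}, describes a single step.

\begin{lemma}\label{lem:entropy}
Let $a>0$, and let $\rho>0$ be a random variable with $\E\rho=1$ and $\sup\ln\rho-\inf\ln\rho\le2a$. Put
\[
H:=\E[\rho\ln\rho],\qquad V:=\E|\rho-1|,\qquad\Delta:=H-aV+a^2/2\,.
\]
Then $\Delta\ge0$, and
\[
\min\{a,a^2\}+H+aV+\E\big||\ln\rho|-a\big|\le C\sqrt\Delta\,.
\]
\end{lemma}

Let $U_1,\dots,U_k$ be independent uniform variables, independent of $Z$. Let $\cF_i$ be generated by $(Z_j,U_j)_{j\le i}$.

\begin{lemma}\label{lem:minorant}
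Let $g\in\Lip$ be a centred function of $Z_1,\dots,Z_k$, let $\theta>0$, and put
\[
\Lambda:=\theta^2\sigma_I^2/8-\ln\E\e^{\theta g}.
\]
Then $\Lambda\ge0$, and there are martingale differences $\xi_1,\dots,\xi_k$ for $(\cF_i)$ such that
\[
g\ge\sum_{i\le k}\xi_i-\frac\Lambda\theta\qquad\text{and}\qquad\E\sum_{i\le k}c_i\Big||\xi_i|-\frac{c_i}2\Big|\le\frac{C\sqrt\Lambda}\theta\,.
\]
Moreover, $\max_{i\le k}c_i\le C(1+\sqrt\Lambda)/\theta$.
\end{lemma}

\begin{proof}
Put $a_i:=\theta c_i/2$ and $W_i(z_1,\dots,z_i):=\E\,\e^{\theta g(z_1,\dots,z_i,Z_{i+1},\dots,Z_k)}$. We construct $\cF_i$-measurable variables $Y_i\in\mathcal Z_i$ in turn. Given $Y_1,\dots,Y_{i-1}$, let
\[
\rho_i(y):=\frac{W_i(Y_1,\dots,Y_{i-1},y)}{W_{i-1}(Y_1,\dots,Y_{i-1})}\,.
\]
This is a density for the law of $Z_i$, and $\ln\rho_i$ has oscillation at most $2a_i$. Let $H_i,V_i,\Delta_i$ be the quantities of Lemma~\ref{lem:entropy} for $\rho_i(Z_i)$ and $a_i$, computed given $\cF_{i-1}$. Use $U_i$ to couple $Y_i$ maximally with $Z_i$. Thus, given $\cF_{i-1}$, the variable $Y_i$ has density $\rho_i$ and differs from $Z_i$ with probability $V_i/2$.

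Define
\[
\chi_i:=\ln\rho_i(Y_i)-2a_i\mathbf 1_{\{Y_i\ne Z_i\}},\qquad\theta\xi_i:=\chi_i-\E[\chi_i\mid\cF_{i-1}]\,.
\]
Then $\E[\chi_i\mid\cF_{i-1}]=H_i-a_iV_i=\Delta_i-a_i^2/2$. The product of the $\rho_i(Y_i)$ telescopes to $\e^{\theta g(Y)}/\E\e^{\theta g}$. Since $g\in\Lip$ and $\sum_{i\le k}a_i^2/2=\theta^2\sigma_I^2/8$,
\begin{align*}
\theta g(Z)&\ge\theta g(Y)-\sum_i2a_i\mathbf 1_{\{Y_i\ne Z_i\}}\\
&=\ln\E\e^{\theta g}+\sum_i\chi_i=-\Lambda+\sum_i\Delta_i+\theta\sum_i\xi_i\,.
\end{align*}
This gives the minorant, because $\Delta_i\ge0$. Taking expectations also gives
\begin{equation}\label{eq:budget}
\E\sum_i\Delta_i\le\Lambda\,.
\end{equation}

Next, $|\chi_i-\ln\rho_i(Z_i)|\le4a_i\mathbf 1_{\{Y_i\ne Z_i\}}$. Hence, by Lemma~\ref{lem:entropy},
\begin{align*}
\E\big[\big||\theta\xi_i|-a_i\big|\bigm|\cF_{i-1}\big]
&\le\E\big[\big||\ln\rho_i(Z_i)|-a_i\big|\bigm|\cF_{i-1}\big]+2a_iV_i+|H_i-a_iV_i|\\
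&\le C\sqrt{\Delta_i}\,.
\end{align*}
Multiply by $c_i/\theta$ and sum. The Cauchy--Schwarz inequality and \eqref{eq:budget} give the second assertion. The last follows from \eqref{eq:budget} and $\min\{a_i,a_i^2\}\le C\sqrt{\Delta_i}$.
\end{proof}

\subsection{From the tail to the imbalance}

We need two further facts, also proved in Appendix~\ref{app:stability}. The first is a case of the concave-function inequalities for conditional sums; compare~\cite{Burk}.

\begin{lemma}\label{lem:concave}
Let $(\cG_i)$ be a filtration, let $T_1,\dots,T_k$ be bounded non-negative variables, and put $\widehat T_i:=\E[T_i\mid\cG_{i-1}]$.
\begin{enumerate}
\item[(a)] We have $\E(\sum T_i)^{1/2}\le\sqrt2\,\E(\sum\widehat T_i)^{1/2}$.
\item[(b)] If each $T_i$ is $\cG_i$-measurable and at most a constant $b>0$, then $\E(\sum\widehat T_i)^{1/2}\le\sqrt2\,\E(b+\sum T_i)^{1/2}$.
\end{enumerate}
\end{lemma}

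The second says that averaging cannot create balance.

\begin{lemma}\label{lem:average}
Let $Y$ and $S$ be independent and finitely valued. Suppose that, for each $x$, the variable $w(Y,x)$ is centred and has oscillation at most one. If $u(y):=\E\,w(y,S)$, then
\[
\E\big||w(Y,S)|-\tfrac12\big|\le5\,\E\big||u(Y)|-\tfrac12\big|\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $g$ be as in Definition~\ref{def:extremal}, and let $J$ be the complement of $I$, so that $\sigma_J\ge1/2$. Put $g_I:=\E[g\mid\cG_k]$, $h_I:=\E[h\mid\cG_k]$ and $\theta:=4\lambda$.

\medskip\noindent\emph{The exponential moment.}
Integrating $\e^{-y^2/2}\le\e^{s^2/2-sy}$ gives
\[
\Pb(x)\le\frac{\e^{s^2/2-sx}}{s\sqrt{2\pi}},\qquad x\in\R,\ s>0\,.
\]
Apply \eqref{eq:pinelis} to $g-g_I$, given $\cG_k$, and take $s=\theta\sigma_J/2\ge\lambda$. We obtain
\[
\Pp\{g\ge\lambda\}\le\frac{5.7}{\lambda\sqrt{2\pi}}\,\e^{\theta^2\sigma_J^2/8-\theta\lambda}\,\E\e^{\theta g_I}=\frac{5.7}{\lambda\sqrt{2\pi}}\,\e^{-2\lambda^2-\Lambda},
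\]
where $\Lambda$ is the quantity of Lemma~\ref{lem:minorant} for $g_I$. Therefore $\Lambda\le L+1\le2L$. The coordinates in $J$ have supplied the factor $1/\lambda$; without it, this bound would contain a term $\ln\lambda$.

\medskip\noindent\emph{Comparing two martingales.}
Let $(\xi_i)$ be given by Lemma~\ref{lem:minorant} for $g_I$. The variable $g_I-\sum\xi_i$ is centred and at least $-\Lambda/\theta$, so its $L^1$ norm is at most $2\Lambda/\theta\le L/\lambda$. Hence
\[
\E\Big|h_I-\sum_i\xi_i\Big|\le2L/\lambda\,.
\]
The variables $\zeta_i:=\E[h\mid\cG_i]-\E[h\mid\cG_{i-1}]$ sum to $h_I$, and they too are martingale differences for $(\cF_i)$. Put $T_i:=c_i\big||\zeta_i|-c_i/2\big|$. Then
\[
\sum_iT_i\le\Big(\sum_i(\zeta_i-\xi_i)^2\Big)^{1/2}+\sum_ic_i\Big||\xi_i|-\frac{c_i}2\Big|\,.
\]
By \eqref{eq:burk} and Lemma~\ref{lem:minorant}, $\E(\sum T_i)^{1/2}\le C\sqrt{L/\lambda}$. The last assertion of that lemma gives $T_i\le c_i^2\le CL/\lambda$. Lemma~\ref{lem:concave}(b) now yields
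\[
\E\Big(\sum_i\E[T_i\mid\cG_{i-1}]\Big)^{1/2}\le C\sqrt{L/\lambda}\,.
\]

\medskip\noindent\emph{Undoing the averaging.}
Given $\cG_{i-1}$, apply Lemma~\ref{lem:average} with $Y=Z_i$, $S=(Z_{i+1},\dots,Z_n)$ and $w=(h-\E_ih)/c_i$. Then $u=\zeta_i/c_i$, so
\[
c_i^2\,\E[b_i(h)\mid\cG_{i-1}]\le5\,\E[T_i\mid\cG_{i-1}]\,.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

All the upper bounds of the Introduction come from one estimate.

\begin{theorem}\label{thm:upper}
In every finite model, for all $\lambda\ge1$,
\[
\Pp\{\max_tX_t\ge\lambda\}\le C^d\big((1+\omega)\lambda^2\big)^{d-1}(1+\omega\lambda)\,\e^{-2\lambda^2}.
\]
\end{theorem}

\subsection{Nested balanced sets}

If a random signed measure is nearly a fair coin on each of two nested sets, then almost all of its permitted variation is spent outside their difference.

\begin{lemma}\label{lem:nested}
Let $Y,Y'$ be independent, identically distributed and finitely valued, and let $\gamma\ge0$. Let $\kappa_y$ be signed measures on $G$ with $\E\kappa_Y=0$ and $|\kappa_y(B)-\kappa_{y'}(B)|\le1+\gamma$ for all $y,y',B$. For $A_1\subseteq A_2\subseteq G$, put
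\[
\phi(y):=\gamma+\big||\kappa_y(A_1)|-\tfrac12\big|+\big||\kappa_y(A_2)|-\tfrac12\big|\,.
\]
Then $\E\,|\kappa_Y-\kappa_{Y'}|(A_2\setminus A_1)\le56\,\E\phi(Y)$.
\end{lemma}

\begin{proof}
Write $\beta:=\E\phi(Y)$, $\tau:=\kappa_y-\kappa_{y'}$ and $D(y,y'):=|\tau|(A_2\setminus A_1)$. The function $D$ is a pseudometric. Split $A_2\setminus A_1$ into a set $B_+$ on which $\tau\ge0$ and a set $B_-$ on which $\tau<0$. We have
\begin{equation}\label{eq:spend}
D(y,y')+|\tau(A_1)|+|\tau(A_2)|\le2+2\gamma\,.
\end{equation}
Indeed, according to the signs of $\tau(A_1)$ and $\tau(A_2)$, the left side equals $2\tau(A_1\cup B_+)$, $-2\tau(A_1\cup B_-)$, $2\tau(B_+)$ or $-2\tau(B_-)$. In particular $D\le2+2\beta$, which proves the lemma if $\beta\ge1/12$. Assume that $\beta<1/12$, so that $D\le3$.

Let $s_j(y)\in\{-1,1\}$ be the sign of $\kappa_y(A_j)$, with zero counted as positive. Call $(s_1(y),s_2(y))$ the \emph{type} of $y$, and denote the probabilities of the types by $p_{++},p_{+-},p_{-+},p_{--}$. Since $\kappa_Y$ is centred, $|\E s_1|+|\E s_2|\le2\beta$. Hence
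\begin{equation}\label{eq:types}
|p_{++}-p_{--}|\le\beta,\qquad|p_{+-}-p_{-+}|\le\beta\,.
\end{equation}

Suppose that the types of $y$ and $y'$ are opposite in both places. Then
\[
|\tau(A_1)|+|\tau(A_2)|\ge2+2\gamma-\phi(y)-\phi(y')\,,
\]
and \eqref{eq:spend} gives
\begin{equation}\label{eq:opposite}
D(y,y')\le\phi(y)+\phi(y')\,.
\end{equation}
If the two types are $(+,-)$ and $(-,+)$, then also
\[
D(y,y')\ge|\tau(A_2)-\tau(A_1)|=|\tau(A_1)|+|\tau(A_2)|\,,
\]
which forces $\phi(y)+\phi(y')\ge1$. So $\phi\ge1/2$ throughout one of these two types, and that type has probability at most $2\beta$. By \eqref{eq:types}, $p_{+-}+p_{-+}\le5\beta$, and both $p_{++}$ and $p_{--}$ are at least $(1-6\beta)/2\ge1/4$.

Choose $y_+$ of type $(+,+)$ and $y_-$ of type $(-,-)$ with $\phi(y_\pm)\le4\beta$. By \eqref{eq:opposite} and the triangle inequality through $y_-$, every $y$ of one of these types has $D(y,y_+)\le\phi(y)+12\beta$. Thus $\E D(Y,y_+)\le13\beta+3\cdot5\beta=28\beta$, and $\E D(Y,Y')\le56\beta$.
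\end{proof}

\begin{proposition}\label{prop:short}
If $s\le t$ and both $X_s$ and $X_t$ are $(\lambda,L)$-extremal, then
\[
\E\sqrt{\nu(O_t\setminus O_s)}\le C\sqrt{L/\lambda+\omega}\,.
\]
\end{proposition}

\begin{proof}
Suppose first that $c_i^2>1/2$ for some $i$. Every centred $g\in\Lip$ has $g\le\E_ig+1$, so the one-sided form of \eqref{eq:mcd} gives $\Pp\{g\ge\lambda\}\le\e^{-4(\lambda-1)^2}$. Hence
\[
L\ge\max\{1,\ 4(\lambda-1)^2-2\lambda^2-\ln\lambda\}\ge\lambda/5\,,
\]
and the claim follows from \eqref{eq:nu}.

Otherwise, collect coordinates until their squared weights first total at least $1/4$. This splits the coordinates into two sets $I$, each with $\sigma_I^2\le3/4$. Put $T_i:=c_i|\nabla_i\mu|(O_t\setminus O_s)$. Given $Z_{-i}$, apply Lemma~\ref{lem:nested} to $\kappa_y=(\mu_{(y,Z_{-i})}-\E_i\mu_Z)/c_i$, with $\gamma=v_i/c_i-1$. This gives
\[
\E[T_i\mid Z_{-i}]\le56\big(c_i^2b_i(X_s)+c_i^2b_i(X_t)+c_i(v_i-c_i)\big)\,.
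\]
For either set $I$, take conditional expectations given the $\sigma$-algebra $\cG_{i-1}$ of Theorem~\ref{thm:stability}. That theorem and Lemma~\ref{lem:concave}(a) yield
\[
\E\Big(\sum_{i\in I}T_i\Big)^{1/2}\le C\sqrt{L/\lambda}+C\sqrt\omega\,.
\]
Adding the two bounds proves the claim.
\end{proof}

\subsection{Counting the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We cut the index set into columns, and each column into blocks.

\medskip\noindent\emph{Columns.}
For each axis $l<d$, group the points $x\in\{0,\dots,m\}$ by the value of
\[
\big\lfloor\lambda^2\,\E\nu\{s:s_l\le x\}\big\rfloor\,.
\]
By \eqref{eq:nu}, this gives at most $3(1+\omega)\lambda^2$ intervals $[\alpha_l,\beta_l]$. Each satisfies $\E\nu\{s:\alpha_l<s_l\le\beta_l\}\le\lambda^{-2}$. A \emph{column} is a set $Q\times\{0,\dots,m\}$, where $Q=\prod_{l<d}[\alpha_l,\beta_l]$ is a product of such intervals. When $d=1$ there is a single column. It suffices to prove the bound $C^d(1+\omega\lambda)\e^{-2\lambda^2}$ for the maximum over one column.

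Fix a column. Put $A_k:=O_{(\alpha,k)}$ and $H:=\bigcup_{l<d}\{s:\alpha_l<s_l\le\beta_l\}$. For $r\in Q$ we have $X_{(r,k)}-X_{(\alpha,k)}=\mu_Z(O_{(r,k)}\cap H)$. Since $\E\nu(H)\le d\lambda^{-2}$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:column}
\E\max_{r\in Q,\,k}|X_{(r,k)}-X_{(\alpha,k)}|\le Cd/\lambda\,.
\end{equation}

\medskip\noindent\emph{Blocks.}
Let $k_1:=0$, and let $k_{j+1}$ be the least $k\in(k_j,m]$ with
\begin{equation}\label{eq:greedy}
\E\sqrt{\nu(A_k\setminus A_{k_j})}>1/\lambda\,.
\end{equation}
If there is none, put $k_{j+1}:=m+1$ and stop. Define
\[
M_j:=\max\{X_{(r,k)}:r\in Q,\ k_j\le k<k_{j+1}\},\qquad h_j:=X_{(\alpha,k_j)}\,.
\]
Apply Lemma~\ref{lem:local} to the chain $A_k\setminus A_{k_j}$, $k_j\le k<k_{j+1}$, and add \eqref{eq:column}. We find $\E M_j=\E|M_j-h_j|\le K/\lambda$, where $K=Cd\ge1$. Thus $g_j:=M_j-\E M_j$ is a centred member of $\Lip$, and $\E|g_j-h_j|\le2K/\lambda$.

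We may assume $\lambda^2\ge4K$, since otherwise the required bound exceeds one for a suitable constant. Put $\lambda':=\lambda-K/\lambda$, so that $\lambda'\ge3\lambda/4\ge1$. Define $q_j$ by
\[
\Pp\{g_j\ge\lambda'\}=q_j\,\e^{-2\lambda'^2}/\lambda'\,.
\]
By \eqref{eq:pinelis}, $q_j\le2$. The union bound gives
\begin{equation}\label{eq:union}
\Pp\{\max_jM_j\ge\lambda\}\le\frac{2\e^{4K}}{\lambda}\,\e^{-2\lambda^2}\sum_jq_j\,.
\end{equation}

\medskip\noindent\emph{The count.}
Let $L\ge2K$. If $q_j\ge\e^{-L}$, then $h_j$ is $(\lambda',L)$-extremal. If there are such indices, let $a$ and $b$ be the first and the last. By \eqref{eq:greedy}, convexity of the Euclidean norm, and Proposition~\ref{prop:short},
\begin{align*}
\frac{b-a}{\lambda^2}&\le\sum_{j=a}^{b-1}\Big(\E\sqrt{\nu(A_{k_{j+1}}\setminus A_{k_j})}\Big)^2\\
&\le\Big(\E\sqrt{\nu(A_{k_b}\setminus A_{k_a})}\Big)^2\le C\Big(\frac L\lambda+\omega\Big)\,.
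\end{align*}
Hence $\#\{j:q_j\ge\e^{-L}\}\le CL\lambda(1+\omega\lambda)$. Summing over the levels $L=2K+l$, we obtain
\[
\sum_jq_j\le C\lambda(1+\omega\lambda)\Big(4K+\sum_{l\ge0}(2K+l+1)\e^{-2K-l}\Big)\le CK\lambda(1+\omega\lambda)\,.
\]
With \eqref{eq:union}, this is the required bound for the column.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}}\label{sec:proof}

The lower bound is Theorem~\ref{thm:lower}. For the upper bounds we pass to a finite model. In Theorem~\ref{thm:multi}, read $F$ for $f$.

The centred supremum equals the supremum over a countable set that does not depend on $z$. For $\cM$ this is shown in \cite[Section~2.3]{AT}; for Theorem~\ref{thm:multi} it follows from right-continuity. The bounds are continuous in $\varepsilon$, and they are trivial for $\varepsilon\le1$. It therefore suffices to treat strict exceedances on a finite product grid, which we identify with $G$.

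There is a unique signed measure $\mu_z$ on $G$ with $\mu_z(O_t)=f_z(t)-\E f_Z(t)$ for $t\in G$. Let $z\sim_iz'$ and $\tau:=\mu_z-\mu_{z'}$. In Theorem~\ref{thm:main},
\[
\max_B|\tau(B)|=\tfrac12\big(|\tau|(G)+|\tau(G)|\big)\le v_i(f)\,.
\]
In Theorem~\ref{thm:multi}, $\tau(B)$ is the value of $P_z-P_{z'}$ on a union of grid cells, so $|\tau(B)|\le v_i$.

Next, replace $\mu_Z$ by its conditional expectations given finite partitions of the $\mathcal Z_i$, discarding null cells. By independence, each difference of the new measures is an average of differences of the old ones, so both difference bounds survive. The finitely many functions $z\mapsto\mu_z(O_t)$ are measurable for a product of countably generated $\sigma$-algebras. The partitions can therefore be refined so that the conditional expectations converge almost surely to $\mu_Z$, and bounds on strict exceedances pass to the limit.

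Discard the coordinates on which $f$ does not depend, and rescale so that the squared weights sum to one. Apply Theorem~\ref{thm:upper} to $\mu$ and to $-\mu$. The choice $c_i=v_i$ has $\omega=0$, and gives Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:multi}. The choice $c_i=\sqrt{\eta_f}\,c_i(f)$, $v_i=\sqrt{\eta_f}\,v_i(f)$ has $\omega=\omega_f$, and gives the upper bound in Theorem~\ref{thm:main}(ii).\qed

\section{Applications}\label{sec:applications}

\subsection{Empirical distribution functions of dependent data}

Let $Y_1,\dots,Y_N$ be measurable functions of $Z$ with values in $\R^d$, and let $F_N$ be their empirical distribution function. Suppose that changing $Z_i$ replaces at most $k_i\ge1$ members of the multiset $\{Y_1,\dots,Y_N\}$. Which members are replaced may depend on the whole of $Z$. Theorem~\ref{thm:multi} applies with $v_i=k_i/N$.

\begin{corollary}\label{cor:data}
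For all $\varepsilon\ge1$,
\[
\Pp\Big\{\frac{N}{\sqrt{k_1^2+\dots+k_n^2}}\,\sup_{t\in\R^d}|F_N(t)-\E F_N(t)|\ge\varepsilon\Big\}\le C^d\varepsilon^{2(d-1)}\e^{-2\varepsilon^2}.
\]
\end{corollary}

One instance is a sample of independent clusters of sizes $k_i$, with arbitrary laws and arbitrary dependence inside each cluster. Another is an experiment with interference, in which treatments are assigned independently and the $i$-th affects at most $k_i$ outcomes. A third is the list of the $n-1$ spacings of $n$ independent real variables with arbitrary laws. Here $k_i=3$, although every spacing depends on every variable.

\subsection{An explicit confidence band}

The following bound has a short proof, given in Appendix~\ref{app:explicit}, that does not use the stability theorem.

\begin{proposition}\label{prop:explicit}
Let $f_Z\in\cM$, and suppose that $v:=(\sum_iv_i(f)^2)^{1/2}$ is positive. For every integer $N\ge1$ and every $\varepsilon>0$,
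\[
\Pp\Big\{\sup_{t\in\R}|f_Z(t)-\E f_Z(t)|>v\big(\varepsilon+N^{-1/2}\big)\Big\}\le2N\e^{-2\varepsilon^2}.
\]
\end{proposition}

With $N=16$ and $\varepsilon=1.8$, a band of half-width $2.05\,v$ has coverage at least $95\%$ for every member of $\cM$. For an independent and identically distributed sample, Massart's band at the same level has half-width about $1.36\,v$.

\subsection{The logarithmic adjustment}

Let $\Xi:=\sqrt{\eta_f}\sup_t|f_Z(t)-\E f_Z(t)|$. As in~\cite{AT}, let $u_{f_Z}$ be the infimum of those $u$ for which $\Pp\{\Xi\ge\varepsilon\sqrt u\}\le2\e^{-2\varepsilon^2}$ for all $\varepsilon>0$.

\begin{corollary}\label{cor:adjust}
For every $f_Z\in\cM$ with $\eta_f<\infty$,
\[
\sqrt{u_{f_Z}}\le\sqrt{\log_2(1+\omega_f)}+C\,.
\]
\end{corollary}

\begin{proof}
Put $y:=\sqrt{\ln(1+\omega_f)/2}$. By Theorem~\ref{thm:main}(ii),
\[
\Pp\{\Xi\ge y+s\}\le C(1+y+s)\e^{-4ys-2s^2},\qquad s>0\,.
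\]
Integration gives $\E\Xi\le y+C$. By McDiarmid's inequality, $\Pp\{\Xi\ge\E\Xi+\varepsilon\}\le\e^{-2\varepsilon^2}$. Only $\varepsilon\ge\sqrt{(\ln2)/2}$ matters in the definition of $u_{f_Z}$, and in that range $\E\Xi+\varepsilon\le\varepsilon(1+\sqrt{2/\ln2}\;\E\Xi)$.
\end{proof}

The stratified sample of \cite[Section~7.1]{AT} has $n$ clusters of size $m$, with $\eta_f=nm^2$ and $1+\omega_f\le m$. Thus $\log_2(1+\omega_f)\le\log_4\eta_f$. Anton and Tourky show that $u_{f_Z}/\log_4\eta_f\to1$ along a sequence of such samples, so the leading constant in Corollary~\ref{cor:adjust} is optimal. In their example the logarithm arises because resampling one cluster makes the distribution function rise and fall of order $m$ times.

\appendix

\section{Stability of McDiarmid's inequality}\label{app:stability}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We use the refinement $H\ge V^2/2+V^4/36$ of Pinsker's inequality; see~\cite{FHT}. It gives $\Delta\ge(V-a)^2/2+V^4/36$. Considering $V\le a/2$ and $V\ge a/2$ separately, we find
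\[
\min\{a,a^2\}\le24\sqrt\Delta\,.
\]
Since $\E\rho=1$, we have $|\ln\rho|\le2a$. If $a\ge1$, then $H\le2a$, $V\le2$ and $||\ln\rho|-a|\le a$, and the lemma follows.

Let $a\le1$, and put $x:=\rho-1$. Then $|x|\le Ca$ and $|x-\ln\rho|\le Ca^2$. Since $H\le\E x^2$, we have $H+aV\le Ca^2$. Put $w:=1+x/3$, which is positive and has mean one. The inequality $(1+x)\ln(1+x)-x\ge x^2/(2w)$ and the Cauchy--Schwarz inequality give
\[
\Delta\ge\E\Big[\frac{x^2}{2w}-a|x|+\frac{a^2w}2\Big]=\E\,\frac{(|x|-aw)^2}{2w}\ge\frac12\Big(\E\big||x|-aw\big|\Big)^2.
\]
Therefore $\E||\ln\rho|-a|\le\sqrt{2\Delta}+Ca^2\le C\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Let $0<A_1\le\dots\le A_k$ be bounded, and bounded away from zero, with $A_i$ measurable for $\cG_{i-1}$. Then
\[
\Sigma:=\E\sum_iT_i/\sqrt{A_i}=\E\sum_i\widehat T_i/\sqrt{A_i}\,.
\]
By the Cauchy--Schwarz inequality, both $\big(\E(\sum T_i)^{1/2}\big)^2$ and $\big(\E(\sum\widehat T_i)^{1/2}\big)^2$ are at most $\Sigma\cdot\E\sqrt{A_k}$. We also use $\sum_ix_i(x_1+\dots+x_i)^{-1/2}\le2(\sum_ix_i)^{1/2}$ for non-negative $x_i$.

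For (a), take $A_i=\delta+\sum_{j\le i}\widehat T_j$. Then $\Sigma\le2\,\E\sqrt{A_k}$, and we let $\delta\downarrow0$. For (b), take $A_i=b+\sum_{j<i}T_j$. Then $A_i\ge\sum_{j\le i}T_j$, so $\Sigma\le2\,\E(\sum T_i)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $s\in\{-1,1\}$ be the sign of $u(Y)$, and put $\beta:=\E|u(Y)-s/2|=\E||u(Y)|-1/2|$. Since $u(Y)$ is centred, $|\E s|\le2\beta$.

Let $m(x)$ be the midpoint of the range of $w(\cdot,x)$. Then $|m(x)|\le1/2$ and $|w(Y,x)-m(x)|\le1/2$. Consequently,
\[
q(x):=\E\big|w(Y,x)-m(x)-\tfrac s2\big|=\tfrac12-\E[s\,w(Y,x)]+m(x)\,\E s\,.
\]
Averaging over $S$ gives $\E q(S)\le\frac12-\E|u(Y)|+\beta\le2\beta$. Since $w(Y,x)$ is centred, $|m(x)|\le q(x)+\beta$. Hence
\[
\E\big||w(Y,S)|-\tfrac12\big|\le\E\big|w(Y,S)-\tfrac s2\big|\le2\,\E q(S)+\beta\le5\beta\,.\qedhere
\]
\end{proof}

\section{The explicit band}\label{app:explicit}

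The proof adapts the pathwise argument that Newman and Wright~\cite{NW} use for associated variables. A covariance bound takes the place of association.

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
By Section~\ref{sec:proof}, we may work in a finite model with $d=1$ and $c_i=v_i$. For $g\in\Lip$ and any $h\colon\mathcal Z\to\R$,
\begin{equation}\label{eq:cov}
\operatorname{Cov}(g,h)\le\frac12\sum_ic_i\,\E|\nabla_ih|\,.
\end{equation}
Indeed, let $g_i$ and $h_i$ be the conditional expectations given $Z_1,\dots,Z_i$. Orthogonality of martingale differences gives $\operatorname{Cov}(g,h)=\frac12\sum_i\E[\nabla_ig_i\,\nabla_ih_i]$. Moreover, $|\nabla_ig_i|\le c_i$ and $\E|\nabla_ih_i|\le\E|\nabla_ih|$.

Fix $0\le a\le b\le m$, and let $M:=\max_{a\le k\le b}X_k$ be attained at $T$. For $a<k\le b$, put
\[
\psi_k:=\max_{k\le t\le b}X_t-\max_{a\le s<k}X_s=\max_{k\le t\le b}\ \min_{a\le s<k}\mu_Z((s,t])\,.
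\]
The second expression shows that $\psi_k\in\Lip$. For $X_a<y\le M$, let $k(y)\le T$ be the first index after $a$ at which $X$ is at least $y$. For $k\le T$ we have $\psi_k=\int_{X_a}^M\mathbf 1_{\{k\le k(y)\}}\,\mathrm dy$. Therefore
\[
\sum_{a<k\le T}(X_k-X_{k-1})\psi_k=\int_{X_a}^M(X_{k(y)}-X_a)\,\mathrm dy\ge\tfrac12(M-X_a)^2.
\]
By time reversal, the sum over $T<k\le b$ is at least $\frac12(M-X_b)^2$. Taking expectations, and using Jensen's inequality and \eqref{eq:cov}, we obtain
\[
(\E M)^2\le\sum_{a<k\le b}\operatorname{Cov}(\psi_k,X_k-X_{k-1})\le\tfrac12\,\E\nu((a,b])\,.
\]

Since $\nu(G)\le2$, grouping the indices $k$ by the value of $\min\{N-1,\lfloor N\,\E\nu(O_k)/2\rfloor\}$ gives at most $N$ intervals $[a,b]$ with $\E\nu((a,b])\le2/N$. On each of them $\E M\le N^{-1/2}$ and $M\in\Lip$, so $\Pp\{M>\varepsilon+N^{-1/2}\}\le\e^{-2\varepsilon^2}$. Sum over the intervals, and repeat the argument for $-\mu$.
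\end{proof}

\end{document}
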